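\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\homd}{\mathrm{Homeo}_0(\T^d)}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{\Large\textsc{Sensitive dependence and bounded mean motion\\ in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\"ager proved that a non-wandering irrational pseudo-rotation of the two-torus with unbounded mean motion has sensitive dependence on initial conditions, and asked whether this extends to transitive homeomorphisms of $\T^d$. We show that a transitive continuous map of any compact connected manifold has sensitive dependence unless it is conjugate to a minimal rotation of a torus. More generally, the orbit closure of a non-wandering Lyapunov stable point is always a minimal group rotation. As a consequence, an irrational pseudo-rotation of $\T^d$ is either conjugate to the rotation or uniformly unstable at all its non-wandering points. We also characterise bounded mean motion by a stability condition at a single point.
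\end{abstract}

\section{Introduction}

Let $f$ belong to $\homd$, the identity homotopy class of homeomorphisms of $\T^d=\R^d/\Z^d$, and let $F:\R^d\to\R^d$ be a lift. The \emph{rotation vector} of $z\in\R^d$ is the limit of $(F^n(z)-z)/n$, provided it exists. A vector $\rho$ is \emph{totally irrational} if $1,\rho_1,\ldots,\rho_d$ are independent over $\Q$. When the convergence is uniform in $z$ and the limit is a constant totally irrational vector $\rho$, the map $f$ is an \emph{irrational pseudo-rotation}. It has \emph{bounded mean motion} if moreover
\begin{equation}
\sup_{n\in\N,\ z\in\R^d}\|F^n(z)-z-n\rho\|\ <\ \infty\ .
\end{equation}
For non-wandering irrational pseudo-rotations of $\T^2$, this property is equivalent to the existence of a semi-conjugacy to the rotation $R_\rho$. This is due to J\"ager \cite{J2} in the conservative case and to Kocsard \cite{Ko} in general; see also \cite{JT}.

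The failure of bounded mean motion forces instability. Given a continuous self-map $f$ of a metric space, a point $z$ is \emph{$\eps$-Lyapunov stable} if it has a neighbourhood $U$ with $f^n(U)\ssq B_\eps(f^n(z))$ for all $n\geq0$. It is \emph{Lyapunov stable} if this holds for all $\eps>0$. The map has \emph{sensitive dependence on initial conditions} if, for some $\eps>0$, no point is $\eps$-Lyapunov stable. In the next statement, $\eps_f\in(0,1/2]$ is a constant determined by the modulus of continuity of $f$.

\begin{thm}[{\cite[Theorem 4.1 and Corollary 4.2]{J1}}]\label{t.jaeger}
A non-wandering $f\in\mathrm{Homeo}_0(\T^2)$ that has an $\eps_f$-Lyapunov stable point with totally irrational rotation vector is an irrational pseudo-rotation with bounded mean motion. Hence, non-wandering irrational pseudo-rotations of $\T^2$ with unbounded mean motion have sensitive dependence on initial conditions.
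\end{thm}

The proof relies on plane topology, as do the later arguments of Koropecki and Tal \cite{KT} and Kocsard \cite[Section 2]{Ko}, which control the deviations by the iterates of a small disc. Two questions remain. (i) Is there a result of this kind in higher dimensions, or without irrationality? For transitive $f\in\homd$ with rotation set in a hyperplane and unbounded deviations normal to it, this is asked in \cite[Question 3.10(d)]{J1}. (ii) Which pseudo-rotations with \emph{bounded} mean motion have sensitive dependence? These need not be conjugate to the rotation, even when they are smooth and area-preserving \cite{WZ}.

Both questions are related to a theme of abstract topological dynamics. A transitive map without sensitive dependence is known to be a minimal group rotation under additional recurrence assumptions: minimality \cite{AY}, dense periodic or minimal points \cite{Ba,AAB}, or an invariant measure of full support \cite{GW,Po}. On the interval and the circle no such assumption is needed \cite{Si}. On general compact metric spaces there are many non-minimal counter-examples \cite{KW,AAB,AG}.

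In Section~\ref{s.general} we show that there are no such counter-examples on manifolds. \emph{A transitive map of a compact connected manifold either has sensitive dependence or is conjugate to a minimal rotation of a torus} (Corollary~\ref{c.manifold}). To our knowledge, this is new in every dimension $d\geq2$. It answers the transitive case of J\"ager's question affirmatively, with no hypothesis on the rotation set. The underlying result, Theorem~\ref{t.main}, says that the orbit closure of a non-wandering Lyapunov stable point is a minimal group rotation. For flows, a classical theorem of Markov reaches this conclusion when minimality is assumed \cite[Chapter V]{NS}. Our point is that minimality comes for free.

Section~\ref{s.torus} returns to the torus, where we assume recurrence at one point only. Theorem~\ref{t.torus} characterises both bounded mean motion and conjugacy to $R_\rho$ in every dimension, and contains Theorem~\ref{t.jaeger}. It yields the answer to (ii): \emph{a non-wandering irrational pseudo-rotation of $\T^d$ has sensitive dependence if and only if it is not conjugate to the rotation} (Corollary~\ref{c.pseudo}). Section~\ref{s.examples} discusses the hypotheses and states one question that we have not settled.

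\medskip
\noindent\textbf{Notation and terminology.} We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Metrics are denoted by $\dist$, open balls by $B_\eps(z)$, and $\pi:\R^d\to\T^d$ is the quotient map. For a continuous self-map $f$, let
\[
\dist_f(x,y)\ :=\ \sup_{n\geq0}\,\dist(f^n(x),f^n(y))\ .
\]
This is a lower semi-continuous metric (possibly with infinite values), it dominates $\dist$, and $f$ is $1$-Lipschitz for it. A point is \emph{non-wandering} if each of its neighbourhoods $U$ meets $f^n(U)$ for some $n\in\N$, and $f$ is non-wandering if all points are. The map is \emph{transitive} if for all non-empty open sets $U,V$ some $f^n(U)$, $n\in\N$, meets $V$.

For $t\in\R^j$, the integer part $\lfloor t\rfloor$ is taken coordinatewise. For $I\ssq\{1,\ldots,j\}$, let $Q_I:=\{t\in[0,1]^j\mid t_i=0\ \forall i\notin I\}$. The sets $a+Q_I$ with $a\in\Z^j$ and $|I|=k$ are the \emph{$k$-cells} of $\R^j$, and their union is the \emph{$k$-skeleton}. Note that $\partial Q_I$ is the union of the cells $Q_{I\setminus\{i\}}$ and $e_i+Q_{I\setminus\{i\}}$ with $i\in I$.

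\section{Lyapunov stability and almost periodicity}\label{s.general}

A space is \emph{locally contractible} if every neighbourhood $U$ of a point contains a neighbourhood of that point whose inclusion into $U$ is null-homotopic. A compact metric space has \emph{dimension at most $d$} if it admits arbitrarily fine finite open covers in which no point lies in more than $d+1$ sets. Compact topological manifolds, with or without boundary, and finite polyhedra are locally contractible and finite-dimensional.

\begin{thm}\label{t.main}
Let $X$ be a locally contractible compact metric space of finite dimension, and let $f:X\to X$ be continuous. Suppose $z\in X$ is non-wandering and Lyapunov stable. Then the restriction of $f$ to the closure of the forward orbit of $z$ is conjugate to a minimal rotation of a compact abelian group.
\end{thm}

\begin{cor}\label{c.manifold}
Let $X$ and $f$ be as in Theorem~\ref{t.main}.
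\begin{itemize}
\item[(a)] Suppose $K\ssq X$ is compact, $f(K)\ssq K$ and $f_{|K}$ is transitive. Then $f_{|K}$ is conjugate to a minimal rotation of a compact abelian group, or there is $\eps>0$ such that no point of $K$ is $\eps$-Lyapunov stable for $f$.
\item[(b)] If $X$ is a compact connected manifold and $f$ is transitive, then either $f$ has sensitive dependence on initial conditions, or $X$ is a torus and $f$ is conjugate to a minimal rotation.
\end{itemize}
\end{cor}

\begin{proof}
(a) We use the standard argument of \cite{AY}. Assume that $K$ contains an $\eps$-Lyapunov stable point for every $\eps>0$. By transitivity, there is a non-wandering $z\in K$ whose forward orbit is dense in $K$. For each $\eps$, some iterate $f^k(z)$ lies in an open set of $\dist_f$-diameter at most $2\eps$. By continuity of $f,\ldots,f^k$, the point $z$ itself has a neighbourhood of $\dist_f$-diameter at most $2\eps$. So $z$ is Lyapunov stable, and Theorem~\ref{t.main} applies.

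(b) Take $K=X$. A compact connected abelian group which is a topological manifold is isomorphic to a torus \cite{MZ}.
\end{proof}

The proof of the theorem rests on four lemmas. The idea is to view $d+2$ good return times of $z$ as commuting maps which are close to the identity near $z$, and to interpolate them by a map from an orthant of $\R^{d+2}$ to $X$. Since $X$ has dimension at most $d$, this map has long fibres, and these produce many new return times.

For the rest of the section, $X,f,z$ are as in the theorem and $X$ has dimension at most $d$. By stability, the sets
\[
D_r\ :=\ \{x\in X\mid \dist_f(x,z)\leq r\}\ ,\quad r>0,
\]
form a neighbourhood basis of $z$. For $n\in\Z$, let $\nu(n):=\dist_f(f^{|n|}(z),z)$. The first lemma is well known in the theory of almost equicontinuous systems \cite{AAB,AG}.

\begin{lem}\label{l.norm}
We have $\liminf_{n\to\infty}\nu(n)=0$ and $\dist_f(f^k(z),f^l(z))=\nu(k-l)$ for all $k,l\in\N_0$. In particular, $\nu$ is even and subadditive on $\Z$.
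\end{lem}

\begin{proof}
Given $r>0$, there are $x\in D_r$ and $n\in\N$ with $f^n(x)\in D_r$. Then
\[
\nu(n)\ \leq\ \dist_f(f^n(z),f^n(x))+\dist_f(f^n(x),z)\ \leq\ 2r\ .
\]
So $\inf_{n\in\N}\nu(n)=0$. If the infimum is attained, then $z$ is periodic. In either case, $\liminf_{n\to\infty}\nu(n)=0$.

For $n\in\N_0$, the sequence $a_k=\dist_f(f^{k+n}(z),f^k(z))$ is non-increasing and $a_0=\nu(n)$. The triangle inequality gives $a_k\geq\nu(n)-2\nu(k)$. As $\liminf_{k\to\infty}\nu(k)=0$, the sequence is constant.
\end{proof}

The next lemma is the only place where local contractibility is used.

\begin{lem}\label{l.filling}
For all $j\in\N$ and $\eps>0$ there is $\eta>0$ with the following property. If $\bn=(n_1,\ldots,n_j)\in\N^j$ and $\nu(n_i)\leq\eta$ for all $i$, then there is a continuous map $\Phi:[0,\infty)^j\to X$ such that
\begin{equation}\label{e.filling}
\dist_f\big(\Phi(t),f^{\langle\bn,\lfloor t\rfloor\rangle}(z)\big)\ \leq\ \eps\qquad\forall t\in[0,\infty)^j\ .
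\end{equation}
\end{lem}

\begin{proof}
Starting from $r_j=\eps$, choose $r_{j-1},\ldots,r_0>0$ such that $2r_{k-1}\leq r_k$ and the inclusion of $D_{2r_{k-1}}$ into $D_{r_k}$ is null-homotopic. Let $\eta=r_0$. We define $\Phi$ on the $k$-skeleton of $[0,\infty)^j$ by induction on $k$, in such a way that
\begin{equation}\label{e.equiv}
\Phi(t+a)=f^{\langle\bn,a\rangle}(\Phi(t))\quad\forall a\in\N_0^j
\end{equation}
and $\Phi(Q_I)\ssq D_{r_k}$ whenever $|I|=k$.

For $k=0$, let $\Phi(a)=f^{\langle\bn,a\rangle}(z)$. Suppose $\Phi$ is defined on the $(k-1)$-skeleton and $|I|=k$. Since $f^{n_i}(D_r)\ssq D_{r+\eta}$ for all $r$, we have $\Phi(\partial Q_I)\ssq D_{2r_{k-1}}$. Hence $\Phi_{|\partial Q_I}$ extends to a continuous map $Q_I\to D_{r_k}$. Every $k$-cell is of the form $a+Q_I$ for a unique pair $(a,I)$, so we can use (\ref{e.equiv}) to define $\Phi$ on all $k$-cells. On their boundaries this agrees with the previous definition.

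For $k=j$ we obtain $\Phi([0,1]^j)\ssq D_\eps$. Together with (\ref{e.equiv}), this gives (\ref{e.filling}).
\end{proof}

The third lemma allows us to replace a path by a straight segment. It is a version for paths of a theorem of Stromquist and Woodall \cite{SW}, and the proof follows their idea. The halving step is the Hobby--Rice argument \cite{HR}, which was applied to paths in \cite{Bu}.

\begin{lem}\label{l.chords}
Let $\gamma:[0,1]\to\R^k$ be continuous and $v=\gamma(1)-\gamma(0)$. For every dyadic rational $\beta\in[0,1/2]$, the vector $\beta v$ is a sum of at most $k+1$ vectors of the form $\gamma(b)-\gamma(a)$.
\end{lem}

\begin{proof}
If $E\ssq[0,1]$ is a finite union of disjoint intervals, let $\mu(E)\in\R^k$ be the sum of the increments of $\gamma$ over these intervals. Then $\mu$ is finitely additive and vanishes on points.

Suppose $E$ consists of at most $k+2$ intervals. For $x=(x_0,\ldots,x_k)$ in the unit sphere $\mathbb{S}^k$, partition $[0,1]$ into consecutive intervals $J_0,\ldots,J_k$ of lengths $x_0^2,\ldots,x_k^2$. The map
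\[
\mathbb{S}^k\to\R^k\ ,\qquad x\ \mapsto\ \sum_{l=0}^k\operatorname{sgn}(x_l)\,\mu(E\cap J_l)
\]
is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. The corresponding $k$ cuts divide $E$ into at most $2k+2$ intervals. Sorted by sign, these form two sets on each of which $\mu$ equals $\mu(E)/2$. One of the two consists of at most $k+1$ intervals.

Let $G$ be the set of $\beta\in\R$ such that $\beta v=\mu(E)$ for some union $E$ of at most $k+1$ intervals. Then $0\in G$. Applying the previous paragraph to $E$ and to its complement, we see that $\beta\in G$ implies $\beta/2\in G$ and $(1-\beta)/2\in G$. By induction on the denominator, $G$ contains all dyadic rationals in $[0,1/2]$.
\end{proof}

The dimension of $X$ enters through Lebesgue's covering theorem \cite[Chapter IV]{HW}: \emph{if a $k$-dimensional cube is covered by finitely many relatively open sets, none of which meets two opposite faces, then some point lies in at least $k+1$ of them.}

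\begin{lem}\label{l.line}
Let $V$ be a Euclidean space of dimension $d+1$, let $p:V\to[0,\infty)$ be continuous, even and subadditive, and let $c>0$. Suppose that for every cube $Q\ssq V$ there is a continuous map $\Psi:Q\to X$ such that $\Psi(t)=\Psi(t')$ implies $p(t-t')<c$. Then there is $w\in V\setminus\{0\}$ with
\[
p(sw)\ \leq\ (d+2)c\qquad\forall s\in\R\ .
\]
\end{lem}

\begin{proof}
Let $Q$ be a $(d+1)$-dimensional cube of side length $L$, and let $\Psi$ be the associated map. The set $\{(t,t')\in Q^2\mid p(t-t')\geq c\}$ is compact. Hence there is $\delta>0$ such that $\dist(\Psi(t),\Psi(t'))<\delta$ implies $p(t-t')<c$.

Cover $X$ by finitely many open sets of diameter less than $\delta$, with no point in more than $d+1$ of them. The connected components of their preimages form an open cover of $Q$ with the same bound on the multiplicity. Lebesgue's theorem, applied to a finite subcover, shows that one of these components meets two opposite faces. As it is path-connected, it contains a path $\gamma$ such that $v_L:=\gamma(1)-\gamma(0)$ has length at least $L$. By the choice of $\delta$, we have $p(\gamma(b)-\gamma(a))<c$ for all $a,b\in[0,1]$.

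Lemma~\ref{l.chords} gives $p(\beta v_L)\leq(d+2)c$ for all dyadic $\beta\in[0,1/2]$. Since $p$ is continuous and even, this extends to all $\beta\in[-1/2,1/2]$. Any accumulation point $w$ of $v_L/\|v_L\|$ as $L\to\infty$ has the required property.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.main}]
The main step is the following.

\begin{claim}\label{cl.gaps}
For every $\eps>0$, the set $S:=\{m\in\N_0\mid\nu(m)\leq(4d+9)\eps\}$ has bounded gaps in $\N_0$.
\end{claim}

Suppose not. Let $j=d+2$, and take $\eta$ from Lemma~\ref{l.filling}, where we may assume $\eta\leq\eps/j$. Choose $n_1\in\N$ with $\nu(n_1)\leq\eta$. For $i=2,\ldots,j$ in turn, first choose $b_i\in\N_0$ with
\begin{equation}\label{e.gap}
[\,b_i\,,\ b_i+n_1+\ldots+n_{i-1}\,]\cap S\ =\ \emptyset\ ,
\end{equation}
and then $n_i>b_i$ with $\nu(n_i)\leq\eta$. The latter is possible by Lemma~\ref{l.norm}. Let $\Phi$ be the map given by Lemma~\ref{l.filling} for $\bn=(n_1,\ldots,n_j)$, and define $p:\R^j\to[0,\infty)$ by
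\[
p(t)\ :=\ \inf_{a\in\Z^j}\big(\nu(\langle\bn,a\rangle)+\eps\|t-a\|_\infty\big)\ .
\]
This function is even, subadditive and $\eps$-Lipschitz for the maximum norm. Moreover, for $a,a'\in\Z^j$ we have $\nu(\langle\bn,a-a'\rangle)\leq j\eta\|a-a'\|_\infty\leq\eps\|a-a'\|_\infty$. Therefore
\begin{equation}\label{e.lattice}
p(a)\ =\ \nu(\langle\bn,a\rangle)\qquad\forall a\in\Z^j\ .
\end{equation}
If $\Phi(t)=\Phi(t')$, then (\ref{e.filling}), Lemma~\ref{l.norm} and (\ref{e.lattice}) give $p(\lfloor t\rfloor-\lfloor t'\rfloor)\leq2\eps$, and hence $p(t-t')\leq3\eps$.

Now let $V=\{t\in\R^j\mid\langle\bn,t\rangle=0\}$, which has dimension $d+1$. For any cube $Q\ssq V$ there is $u\in\R^j$ with $u+Q\ssq[0,\infty)^j$. Using the maps $\Psi(t)=\Phi(u+t)$, we can apply Lemma~\ref{l.line} with $c=4\eps$. We obtain $w\in V\setminus\{0\}$ such that $p\leq(4d+8)\eps$ on the line $\R w$.

Let $i$ be the largest index with $w_i\neq0$. Since $\langle\bn,w\rangle=0$, we have $i\geq2$. Choose $t\in\R w$ with $t_i=b_i/n_i\in[0,1)$, and let $a=\lfloor t\rfloor$. The integer
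\[
m\ :=\ -\langle\bn,a\rangle\ =\ \langle\bn,t-a\rangle\ =\ b_i+\sum_{l<i}n_l(t_l-a_l)
\]
belongs to the interval in (\ref{e.gap}). On the other hand, $\nu(m)=p(a)\leq p(t)+\eps\leq(4d+9)\eps$, so that $m\in S$. This contradiction proves the claim.

\smallskip
By the claim, there is $N$ such that every $n\in\N_0$ can be written as $m+k$ with $m\in S$ and $0\leq k\leq N$. Then $\dist_f(f^n(z),f^k(z))=\nu(m)\leq(4d+9)\eps$. As $\eps$ is arbitrary, the forward orbit of $z$ is totally bounded for $\dist_f$. This metric is complete, because it is lower semi-continuous and dominates $\dist$. Thus the $\dist_f$-closure $Y$ of the orbit is $\dist_f$-compact. It follows that $Y$ is also the closure of the orbit in $X$, and that both metrics induce the same topology on $Y$.

By Lemma~\ref{l.norm}, $f$ is an isometry of $(Y,\dist_f)$, and it is onto by compactness. Finally, by the Halmos--von Neumann theorem, an isometry of a compact metric space with a dense orbit is conjugate to a minimal rotation of a compact abelian group \cite[Chapter 5]{Wa}.
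\end{proof}

\section{Bounded mean motion and conjugacy to the rotation}\label{s.torus}

Let $d\geq2$, let $f\in\homd$ have lift $F$, and fix $z\in\R^d$. We measure the stability of $z$ by the non-decreasing function
\[
\omega(r)\ :=\ \sup\{\dist_F(x,z)\mid\|x-z\|\leq r\}\ \in\ [r,\infty]\ .
\]
If $\pi(z)$ is $\eps$-Lyapunov stable for some $\eps\leq1/2$, then $\omega(r)\leq\eps$ for small $r$. Indeed, the image under $F^n$ of a small ball around $z$ is connected and lies in the union of the disjoint balls $B_\eps(F^n(z)+v)$, $v\in\Z^d$.

\begin{thm}\label{t.torus}
Suppose that $\pi(z)$ is non-wandering and $z$ has a totally irrational rotation vector $\rho$.
\begin{itemize}
\item[(a)] $f$ is an irrational pseudo-rotation with bounded mean motion if and only if there are $r_1,\ldots,r_{d-1}\in(0,\infty)$ such that
\begin{equation}\label{e.scales}
5\,\omega(r_k)\leq r_{k+1}\quad(1\leq k\leq d-2)\qquad\text{and}\qquad\omega(r_{d-1})<\infty\ .
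\end{equation}
\item[(b)] $f$ is conjugate to $R_\rho$ if and only if $\pi(z)$ is Lyapunov stable.
\end{itemize}
\end{thm}

For $d=2$, condition (\ref{e.scales}) only asks that the forward iterates of some disc around $z$ have uniformly bounded diameter. So (a) contains Theorem~\ref{t.jaeger}. This planar case can also be obtained by the methods of \cite{KT,Ko}.

\begin{cor}\label{c.pseudo}
Let $f\in\homd$ be an irrational pseudo-rotation with rotation vector $\rho$. Then either $f$ is conjugate to $R_\rho$, or there is $\eps>0$ such that no non-wandering point is $\eps$-Lyapunov stable. In particular, if $f$ is non-wandering, then it has sensitive dependence on initial conditions if and only if it is not conjugate to $R_\rho$.
\end{cor}

We prepare the proofs with two lemmas, in which $z$ is as in Theorem~\ref{t.torus}. The use of independent returns of a small ball is taken from \cite{J1}. Where that paper joins the iterates of the ball to form chains, we fill in cubes.

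\begin{lem}\label{l.returns}
Suppose $\omega(r)<\infty$, and let $B$ be the closed ball of radius $r$ around $z$. Then there are $d+1$ linearly independent vectors $(m_i,v_i)\in\N\times\Z^d$ such that the maps $T_i:=F^{m_i}-v_i$ satisfy
\[
T_i(B)\cap B\neq\emptyset\qquad\text{and}\qquad\dist_F(T_i(z),z)\leq2\omega(r)\ .
\]
\end{lem}

\begin{proof}
Let $P$ be the set of $(m,v)\in\N\times\Z^d$ such that $T=F^m-v$ maps some point $x\in B$ into $B$. For such a pair,
\[
\dist_F(T(z),z)\ \leq\ \dist_F(T(z),T(x))+\dist_F(T(x),z)\ \leq\ 2\omega(r)\ .
\]
In particular, $\|F^m(z)-z-v\|\leq2\omega(r)$. Since $\pi(z)$ is non-wandering and not periodic, $P$ contains pairs with arbitrarily large $m$. Along these, $(m,v)/m$ converges to $(1,\rho)$. So the real span of $P$ is a rational subspace of $\R^{d+1}$ which contains $(1,\rho)$. By total irrationality, it is all of $\R^{d+1}$.
\end{proof}

Given such vectors, let $\bm=(m_1,\ldots,m_{d+1})$, and define $A:\R^{d+1}\to\R^d$ by $At=-\sum_it_iv_i$. The maps $T_i$ commute, and for $a\in\Z^{d+1}$ we write
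\[
T^a\ :=\ T_1^{a_1}\circ\cdots\circ T_{d+1}^{a_{d+1}}\ =\ F^{\langle\bm,a\rangle}+Aa\ .
\]
If $\langle\bm,a\rangle\geq0$, then $T^a$ is $1$-Lipschitz for $\dist_F$. Further, let
\[
H:=\Big\{t\in\R^{d+1}\ \Big|\ \langle\bm,t\rangle=\tfrac14+\sum_im_i\Big\}\qquad\text{and}\qquad\Gamma:=\{a\in\Z^{d+1}\mid\langle\bm,a\rangle=0\}\ .
\]
The hyperplane $H$ contains no centre of a $(d+1)$-cell. All vertices $a$ of a $(d+1)$-cell that meets $H$ satisfy $\langle\bm,a\rangle>0$.

By linear independence, $A_{|H}:H\to\R^d$ is an affine bijection. Brouwer's fixed point theorem therefore gives the following.
\begin{itemize}
\item[$(*)$] If $\Psi:H\to\R^d$ is continuous and $\Psi-A$ is bounded, then $\Psi$ is proper and onto.
\end{itemize}
Since $H/\Gamma$ is compact, $(*)$ applies to every continuous $\Psi$ with $\Psi(t+a)=\Psi(t)+Aa$ for all $a\in\Gamma$.

\begin{lem}\label{l.dense}
If $\omega(r)<\infty$, then the forward orbit of $\pi(z)$ meets every closed ball of radius $2(d+1)\omega(r)$ in $\T^d$.
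\end{lem}

\begin{proof}
Extend $a\mapsto T^a(z)$ to a map $\Phi:\R^{d+1}\to\R^d$ by multilinear interpolation on each $(d+1)$-cell. For $a\in\Gamma$, the map $T^a$ is the translation by $Aa$. So $(*)$ applies and gives $\Phi(H)=\R^d$.

Let $t\in H$ and $a=\lfloor t\rfloor$. Then $\Phi(t)$ is a convex combination of the points $T^{a+e}(z)$ with $e\in\{0,1\}^{d+1}$. As $\langle\bm,a\rangle>0$, these satisfy
\[
\|T^{a+e}(z)-T^a(z)\|\ \leq\ \dist_F(T^e(z),z)\ \leq\ 2(d+1)\omega(r)\ .
\]
Hence $\Phi(t)$ lies within this distance of $T^a(z)$, which projects to the forward orbit of $\pi(z)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.torus}]
(a) Bounded mean motion implies $\omega(r)<\infty$ for all $r$, and hence (\ref{e.scales}). Conversely, assume (\ref{e.scales}). Then $r_1\leq\ldots\leq r_{d-1}$, and all $\omega(r_k)$ are finite. Apply Lemma~\ref{l.returns} with $r=r_1$. Let $s_1=3\omega(r_1)$ and $s_k=\omega(r_k)$ for $2\leq k\leq d-1$.

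We construct a continuous map $\Phi$ from the $d$-skeleton of $\R^{d+1}$ to $\R^d$, with $\Phi(0)=z$ and $\Phi(t+a)=T^a(\Phi(t))$ for all $a\in\Z^{d+1}$, such that
\begin{equation}\label{e.cells}
\dist_F(\Phi(t),z)\leq s_k\qquad\text{if } t\in Q_I \text{ and } 1\leq|I|=k\leq d-1\ .
\end{equation}
As in Lemma~\ref{l.filling}, it suffices to define $\Phi$ successively on the cells $Q_I$. On $Q_{\{i\}}$, take a path from $z$ to $T_i(z)$ inside $B\cup T_i(B)$. This gives (\ref{e.cells}) for $k=1$. Suppose (\ref{e.cells}) holds for some $k\leq d-2$, and let $|I|=k+1$. On $\partial Q_I$ we have
\[
\|\Phi(t)-z\|\ \leq\ s_k+2\omega(r_1)\ \leq\ 5\omega(r_k)\ \leq\ r_{k+1}\ .
\]
So $\Phi$ extends to $Q_I$ with values in the closed ball of radius $r_{k+1}$ around $z$, which gives (\ref{e.cells}) for $k+1$. On the cells $Q_I$ with $|I|=d$, take any continuous extension.

Note that $\dist_F(T^a(z),z)\leq\langle\bm,a\rangle\sup\|F-\mathrm{Id}\|+\|Aa\|<\infty$ whenever $\langle\bm,a\rangle\geq0$. Together with (\ref{e.cells}), this shows that $\dist_F(\Phi(\cdot),z)$ is bounded on each $(d-1)$-cell $a+Q_I$ with $\langle\bm,a\rangle\geq0$.

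Let $\sigma$ be the map from $H$ to the $d$-skeleton which, in each $(d+1)$-cell, projects radially from the centre to the boundary. It is continuous and commutes with the translations in $\Gamma$. So $(*)$ applies to $\Psi=\Phi\circ\sigma$, and $K:=\Psi^{-1}([0,1]^d)$ is compact. Let $\mathcal Q$ be the finite set of $d$-dimensional faces of those $(d+1)$-cells that meet $K$. Then $\sigma(K)\ssq\bigcup\mathcal Q$, and
\[
C\ :=\ \sup\{\dist_F(\Phi(t),z)\mid t\in\partial Q,\ Q\in\mathcal Q\}\ <\ \infty\ .
\]

Fix $n\in\N$. For each $Q\in\mathcal Q$, the map $F^n\circ\Phi$ sends $\partial Q$ into the closed ball of radius $C$ around $F^n(z)$. Extend $F^n\circ\Phi_{|\partial Q}$ to $Q$ with values in this ball, and compose with $F^{-n}$. Keeping $\Phi$ on all other $d$-cells, we obtain a new continuous map $\Phi_n$ on the $d$-skeleton. Outside a bounded set, $\Phi_n\circ\sigma$ coincides with $\Psi$. Hence it is onto by $(*)$.

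Given $x\in[0,1]^d$, write $x=\Phi_n(\sigma(t))$. If $\sigma(t)\notin\bigcup\mathcal Q$, then $\Psi(t)=x$ and thus $t\in K$, which contradicts $\sigma(K)\ssq\bigcup\mathcal Q$. So $\sigma(t)\in\bigcup\mathcal Q$, and therefore $\|F^n(x)-F^n(z)\|\leq C$.

Since $F^n-\mathrm{Id}$ is $\Z^d$-periodic, there is a constant $C'$ with
\[
\|(F^n(x)-x)-(F^n(z)-z)\|\ \leq\ C'\qquad\forall x\in\R^d,\ n\in\N\ .
\]
Averaging over $x=F^{ln}(z)$ for $0\leq l<N$ and letting $N\to\infty$, we get $\|n\rho-(F^n(z)-z)\|\leq C'$. Consequently $\|F^n(x)-x-n\rho\|\leq2C'$ for all $x$ and $n$.

\smallskip
(b) If $f$ is conjugate to a rotation, then all points are Lyapunov stable. Conversely, suppose $\pi(z)$ is Lyapunov stable. Then $\omega(r)\to0$ as $r\to0$, so the forward orbit of $\pi(z)$ is dense by Lemma~\ref{l.dense}. By Theorem~\ref{t.main}, $f$ is conjugate to a minimal rotation of a compact abelian group homeomorphic to $\T^d$. This group is isomorphic to $\T^d$ \cite{MZ}. After composing with a linear automorphism, we may assume that the conjugacy is homotopic to the identity. Its lifts are then at bounded distance from the identity, so the rotation is $R_\rho$.
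\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c.pseudo}]
The two alternatives exclude each other. Suppose that for every $\eps>0$ there is a non-wandering $\eps$-Lyapunov stable point. Starting with $U_0=\T^d$, we construct open sets $U_k$, $k\in\N$, such that $\overline{U_k}\ssq U_{k-1}$, the $\dist_f$-diameter of $U_k$ is at most $1/k$, and $U_k$ contains a non-wandering point.

Given $U_{k-1}$, choose $\eps\leq1/(2k)$ so small that $U_{k-1}$ contains a closed ball of radius $2(d+1)\eps$. Let $y$ be non-wandering and $\eps$-Lyapunov stable. Its lifts have rotation vector $\rho$, so Lemma~\ref{l.dense} gives $n\geq0$ with $f^n(y)\in U_{k-1}$. The point $f^n(y)$ is again non-wandering and $\eps$-Lyapunov stable. Any sufficiently small open neighbourhood of it can serve as $U_k$.

The intersection of the $U_k$ is a single point. It is Lyapunov stable, and it is non-wandering because the non-wandering set is closed. By Theorem~\ref{t.torus}(b), $f$ is conjugate to $R_\rho$.
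\end{proof}

\section{Counter-examples under weaker hypotheses}\label{s.examples}

Recurrence cannot be dispensed with in the above results. The product of a Denjoy counter-example with a suitable circle rotation is an irrational pseudo-rotation whose wandering points are Lyapunov stable. The variants in \cite[Example 3.2]{J1} even have unbounded mean motion.

The finite dimension in Theorem~\ref{t.main} is needed as well. To see this, we take the convex hull of an example of the type introduced by Katznelson and Weiss \cite{KW}.

\begin{example}
For $n\in\Z$, let $z_n=\sup_{k\in\N}\dist(n/k!,\Z)$. This sequence is even and subadditive, with $z_0=0$ and $z_{l!}=1/(l+1)$ for $l\in\N$. Moreover, $z_n\geq1/4$ whenever $k!/4\leq n\leq3k!/4$ for some $k$. Let $f$ be the shift on $[0,1]^\Z$, and let $X$ be the closed convex hull of the full orbit of $z=(z_n)_{n\in\Z}$. Then $X$ is compact, invariant and, being convex, locally contractible.

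The inequality $\sup_n|x_n-z_n|\leq x_0$ holds on the orbit of $z$ and defines a closed convex set, so it holds on $X$. Hence $z$ is Lyapunov stable in $X$, and $f^{l!}(z)\to z$. However, the returns of $z$ to the neighbourhood $\{x_0<1/4\}$ have unbounded gaps. So its orbit closure is not minimal.
\end{example}

Question 3.10(d) of \cite{J1} has a second part, in which transitivity is replaced by the assumption that $f$ is non-wandering and has no periodic points. By Corollary~\ref{c.pseudo}, the answer is positive for irrational pseudo-rotations. In general it is negative. The same example shows that total irrationality in Theorem~\ref{t.torus} cannot be weakened to $\rho\notin\Q^d$.

\begin{example}
Let $\alpha$ be irrational. Choose a continuous $\varphi:\T^1\to\R$ with mean zero and unbounded Birkhoff sums over $R_\alpha$. (By the Gottschalk--Hedlund theorem, any such function which is not a continuous coboundary will do.) Let $\chi:\T^1\to[0,1]$ be continuous, not identically zero, and zero on an open interval $J$. The map
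\[
f:\T^3\to\T^3\ ,\qquad(x,y,u)\ \mapsto\ (x+\alpha,\ y+\chi(u)\varphi(x),\ u)
\]
preserves volume and has no periodic points. By unique ergodicity of $R_\alpha$, its rotation set is $\{(\alpha,0,0)\}$, and the deviations in the $y$-direction are unbounded. Yet $f$ is an isometry on the invariant open set $\T^2\times J$, so it does not have sensitive dependence.
\end{example}

Finally, for $d\geq3$ the constant $\eps$ in Corollary~\ref{c.pseudo} is not explicit, and Theorem~\ref{t.torus}(a) uses $d-1$ scales. In particular, we have not shown that a single $\eps_f$-Lyapunov stable point suffices for bounded mean motion in these dimensions.

\begin{question}
Let $d\geq3$. Can condition (\ref{e.scales}) be replaced by the requirement that $\omega(r)<\infty$ for some $r>0$?
\end{question}

\end{document}
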